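\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cP}{{\cal P}}
\begin{document}

\begin{center}
{\Large\bf Polynomial prepotentials for instantons\\[2mm] and the ADHM sigma model}
\vskip5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that the $(0,4)$ superspace action of Witten's ADHM sigma model can be brought to twistor form globally, by a polynomial change of superfields. We then determine which harmonic prepotentials describe instantons. For any compact connected gauge group, a smooth self-dual field on $R^4$ has finite action if and only if it has a regular prepotential obeying $(D^{++}+V^{++})^{\ell+1}\,1=0$ for some $\ell$. Such a prepotential is a polynomial, unique up to polynomial gauge transformations. Every instanton, including those of the exceptional groups, therefore has a polynomial off-shell $(0,4)$ action.
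\end{abstract}

\section{Introduction}

Witten \cite{Witten} discovered a $(0,4)$ linear sigma model whose Yukawa couplings are the data of the ADHM construction \cite{ADHM}. Galperin and Sokatchev \cite{GS1} wrote this model off shell in harmonic superspace. They observed that its massless fermions couple to an analytic prepotential $V^{++}$, the harmonic version \cite{GIOS} of Ward's twistor data \cite{Ward}. The sigma model thus connects the ADHM and twistor descriptions of an instanton.

Three questions about this connection remained. First, $V^{++}$ is obtained in \cite{GS1} by completing the ADHM matrix to an analytic orthogonal matrix. The completion is assumed there, and its global existence and its dependence on the coordinates are not established. Second, no criterion was available for recognizing the prepotentials of finite action. Third, the relation to the closed formula of Ogievetsky \cite{Oleg} was left open. The last two questions are raised explicitly in \cite{GS1}.

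Prepotentials for one instanton and for 't~Hooft instantons were found in \cite{GIOS,KS}. The formula of \cite{Oleg} covers general ADHM data, but we shall see that it has poles at real points. The later superspace papers \cite{GS2,Ali} treat $(4,4)$ supersymmetry and the model with the two $SU(2)$ groups exchanged, and use the same completion. Devchand, Pontecorvo and Spiro \cite{DPS} proved a correspondence between self-dual fields and prepotentials. It is local, so it does not single out finite action. On the twistor side it is classical that finite action implies an algebraic bundle on $CP^3$ \cite{AW,AHS}. This provides rational data on several patches, whereas the sigma model needs one real prepotential, regular everywhere.

Here we answer the three questions. The central result is that {\it instantons are exactly the self-dual fields that have a bridge with a finite harmonic expansion}. Their prepotentials are then polynomials. This holds for all compact connected groups, whether or not they have an ADHM construction. All statements about the sigma model are classical.

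In section \ref{s2} we recall the harmonic formalism and derive the finite action criterion, together with a lower bound on the number of harmonics an instanton requires. In section \ref{s3} we construct a polynomial completion for arbitrary $SO(n)$ ADHM data on $R^{4k}$ and use it to separate the massive superfields. We then recover the formula of \cite{Oleg} and give a polynomial one in closed form for large $n$.

Appendix A contains the algebraic part of the proof, which rests on the Bass--Quillen theorem for isotropic groups \cite{Stavrova,Ces}. Appendix B contains the analytic part, a bound on the action in terms of the growth of a holomorphic frame.

\section{Self-duality, finite action and finite harmonic expansions}\label{s2}

The conventions are those of \cite{GS1}. The first two subsections collect standard material in the form we need. The criterion is derived in the third.

\subsection{Harmonic variables}

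The coordinates of $R^{4k}$ are $X^{AY}$, with $A=1,2$ and $Y=1,\ldots,2k$. The harmonics $u^{\pm A}\in SU(2)$ obey $u^{+A}u^-_A=1$. We put
\begin{equation}
X^{\pm Y}=u^\pm_AX^{AY},\qquad \partial^+_Y=u^{+A}\partial_{AY},\qquad
D\equiv D^{++}=u^{+A}\frac{\partial}{\partial u^{-A}}\;.
\end{equation}
Functions of $(X,u)$ are smooth and have a definite $U(1)$ charge. A function is {\it analytic} if $\partial^+_Yf=0$. Reality refers to the usual conjugation $f\to\tilde f$, which conjugates coefficients and sends $u^{\pm A}\to u^\pm_A$, $u^\pm_A\to-u^{\pm A}$. We write $\cP$ for the ring of complex polynomials in $u^+,u^-,X^+$, modulo $u^{+A}u^-_A=1$. ``Polynomial'' will mean an element of $\cP$ unless other variables are specified.

The twistor space $Z$ consists of the complex pairs $(u^+,X^+)$ with $u^+\neq0$, taken up to scale. The map $(X,u)\to(u^+,X^+)$ identifies it with $R^{4k}\times S^2$. A function of charge $q$ annihilated by $D$ and $\partial^+_Y$ is a holomorphic section of ${\cal O}(q)$ on $Z$. The complement of $Z$ in $CP^{2k+1}$ has codimension two. By Hartogs' theorem such a function is therefore a homogeneous polynomial of degree $q$ in $u^+,X^+$.

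We call $f$ {\it finite} if $D^{\ell+1}f=0$ for some $\ell$. For charge zero this says that the harmonic expansion of $f$ stops at isospin $\ell$. Products of finite functions are finite, and so are polynomials. Given a finite $f$ of charge $q$ and a constant spinor $c_A$, form the Taylor sum
\begin{equation}\label{taylor}
c_{A_1}\cdots c_{A_\ell}f^{A_1\ldots A_\ell}
=\sum_{j=0}^{\ell}\frac{1}{j!}\,(-c_Au^{-A})^j\,(c_Bu^{+B})^{\ell-j}\,D^jf\;.
\end{equation}
Each term has charge $q+\ell$, and under $D$ the sum telescopes to zero. At $c_A=u^-_A$ only the term $j=0$ survives. Hence
\begin{equation}\label{dec}
f=u^-_{A_1}\cdots u^-_{A_\ell}f^{A_1\ldots A_\ell},\qquad Df^{A_1\ldots A_\ell}=0\;.
\end{equation}
If $f$ is analytic, so are the $f^{A_1\ldots A_\ell}$. Thus {\it an analytic function of charge $q$ with $D^{\ell+1}f=0$ is a polynomial of degree at most $q+\ell$ in $X^+$.}

\subsection{Bridges and prepotentials}

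Let $G\subset SO(n)$ be compact and connected, with complexification $G^C\subset SO(n,C)$. Every compact connected Lie group can be presented in this way. For a smooth gauge field put $\nabla^+_Y=\partial^+_Y+u^{+A}A_{AY}$, so that $[D,\nabla^+_Y]=0$. Self-duality is the condition $[\nabla^+_Y,\nabla^+_Z]=0$.

A {\it bridge} is a real $G^C$-valued function $h$ of charge zero, smooth on all of $R^{4k}\times S^2$, with
\begin{equation}\label{bridge}
\nabla^+_Yh^{-1}=0,\qquad\mbox{i.e.,}\qquad u^{+A}A_{AY}=h^{-1}\partial^+_Yh\;.
\end{equation}
Note that $h^{-1}=h^T$. The corresponding {\it prepotential} $V^{++}=hDh^{-1}$ is real and analytic, has charge $+2$, and takes values in the Lie algebra of $G^C$.

Conversely, we call a function $V^{++}$ with these properties {\it regular} if
\begin{equation}\label{heq}
(D+V^{++})h=0
\end{equation}
has a real smooth $G^C$-valued solution of charge zero on $R^{4k}\times S^2$. Then $D(h^{-1}\partial^+_Yh)=0$, so (\ref{bridge}) defines a smooth self-dual field \cite{GIOS}. Two solutions of (\ref{heq}) differ by a $G$-valued right factor independent of $u$, which is a gauge transformation of $A$. Two bridges of the same $A$ differ by an analytic left factor $g$, under which
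\begin{equation}\label{gauge}
V^{++}\to gV^{++}g^{-1}+gDg^{-1}\;.
\end{equation}

Regularity imposes nothing at infinity, even for a polynomial prepotential. For instance, let $T$ generate $SO(2)$ and let $f_{YZ}\ne0$ be constant, real and symmetric. Then $V^{++}=f_{YZ}X^{+Y}X^{+Z}T$ has the bridge $h=\exp(-f_{YZ}X^{+Y}X^{-Z}T)$. Its field strength is constant and its action is infinite.

\subsection{The finite action criterion}\label{crit}

Now take $k=1$. We normalize the action as ${\cal S}=\int|F|^2=-\int\tr F\wedge*F$, with the trace over $R^n$. The identity $(D+V^{++})^j\,1=hD^jh^T$ shows that $D^{\ell+1}h=0$ is equivalent to
\begin{equation}\label{nil}
(D^{++}+V^{++})^{\ell+1}\,1=0\;.
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it For a smooth self-dual field on $R^4$ with compact connected gauge group $G\subset SO(n)$, the following are equivalent:
\begin{itemize}
\item[(a)] the action is finite;
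\item[(b)] there is a finite bridge, i.e., a regular prepotential satisfying (\ref{nil}) for some $\ell$;
\item[(c)] for one fixed value of $u$ there is a smooth invertible $n\times n$ matrix $s(X)$ with $\nabla^+_Ys=0$, such that $s$ and $s^{-1}$ grow at most polynomially.
\end{itemize}
The prepotential in (b) is a polynomial of degree at most $2\ell$ in $X^+$. It is unique up to transformations (\ref{gauge}) with real polynomial $g$. Moreover,}
\begin{equation}\label{bound}
{\cal S}\le1024\,\pi^2n^3\ell^2\;.
\end{equation}

We start with the form of the prepotential. If $\ell=0$, then $V^{++}=0$. For $\ell\ge1$ the Leibniz rule gives
\begin{equation}
D^{2\ell-1}V^{++}=\binom{2\ell-1}{\ell}D^\ell h\,D^\ell h^T,\qquad
0=D^{2\ell}(hh^T)=\binom{2\ell}{\ell}D^\ell h\,D^\ell h^T .
\end{equation}
So $D^{2\ell-1}V^{++}=0$, and by (\ref{dec}) $V^{++}$ is a polynomial of degree at most $2\ell$ in $X^+$. If $h$ and $h'$ are finite bridges of the same field, then $g=h'h^T$ is analytic and finite, hence polynomial. Conversely, a polynomial $g$ takes finite bridges to finite bridges.

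\medskip
{\it From (a) to (b).} A self-dual field of finite action extends smoothly to a bundle on $S^4$ \cite{Uhl}. It then defines a holomorphic principal $G^C$-bundle ${\cal E}$ on $CP^3$ with a real structure \cite{AHS}. Over $Z$, the local holomorphic sections are the $G^C$-valued functions annihilated by $D$ and $\nabla^+_Y$, and the real structure is $f\to\tilde f$. Both the bundle and its real structure are algebraic \cite{Serre}. On the line $X^+=0$ the constant function $1$ is a real section.

Let $\hat Z$ be the variety of complex triples $(u^+,u^-,X^+)$ with $u^{+A}u^-_A=1$, modulo the complexified $U(1)$. It is affine, and its coordinate ring is the charge zero part of $\cP$. It contains $R^4\times S^2$ and projects onto $Z$. In Appendix A we prove that the pull-back of ${\cal E}$ to $\hat Z$ has a global real algebraic section. Its restriction to $R^4\times S^2$ is a real smooth $G^C$-valued function $s(X,u)$.

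The vector bundle $E$ associated with ${\cal E}$ has an algebraic frame $f$ on some nonempty set $p(u^+,X^+)\neq0$, where $p$ is a homogeneous polynomial. There $s=fg$, and the entries of $g$ belong to $\cP[1/p]$. Since $Df=\nabla^+_Yf=0$ and $Dp=0$, we find
\begin{equation}
\nabla^+_Ys=f\,\partial^+_Yg=0,\qquad D^{\ell+1}s=f\,D^{\ell+1}g=0
\end{equation}
for $\ell$ large enough. These equations hold on a dense set, hence everywhere. So $h=s^T$ is a finite bridge.

\medskip
{\it From (b) to (c).} Fix $u_0$ and take $s(X)=h^T(X,u_0)$. Since $s^{-1}=s^T$, it suffices to bound
\begin{equation}
N(X)=\tr h^\dagger(X,u_0)h(X,u_0)\;.
\end{equation}
Consider the pairs $(X,h')$, where $X\in R^4$ and $h'(u)$ is a real matrix of charge zero and isospin at most $\ell$, satisfying $h'^Th'=1$ and eq. (\ref{heq}) at the point $X$. Because $V^{++}$ is polynomial, these pairs form a real algebraic set in a finite-dimensional space. For any such pair $h^{-1}h'$ is annihilated by $D$, so it is a constant real orthogonal matrix. Therefore $\tr h'^\dagger h'$ at $u_0$ equals $N(X)$.

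The graph of $N$ is thus a polynomial image of a real algebraic set, and it is semialgebraic by the Tarski--Seidenberg theorem. A continuous semialgebraic function on $R^4$ is bounded by $C(1+|X|^2)^j$ for some $C$ and $j$ (\cite{BCR}, Proposition 2.6.2). This gives (c).

\medskip
{\it From (c) to (a).} In Appendix B we prove
\begin{equation}\label{est}
\|s^{\pm1}(X)\|\le C(1+|X|)^d\quad\Rightarrow\quad{\cal S}\le1024\,\pi^2n^3d^2\;.
\end{equation}
This closes the chain of implications.

It remains to obtain (\ref{bound}). Apply (\ref{taylor}) to $f=h^{-1}$. The columns of $f^{A_1\ldots A_\ell}$ are annihilated by $D$ and $\nabla^+_Y$, so they are holomorphic sections of $E\otimes{\cal O}(\ell)$ on $Z$. We now know that the action is finite, so $E$ and its Hermitian metric extend to $CP^3$. The sections extend by Hartogs' theorem and are bounded there, using the Fubini--Study metric on ${\cal O}(\ell)$. This means $\|f^{A_1\ldots A_\ell}\|\le C(1+|X|)^\ell$. By (\ref{dec}) we may take $d=\ell$ in (\ref{est}), which completes the proof.

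\medskip
To summarize, gauge classes of instantons on $R^4$ correspond one-to-one to regular polynomial solutions of (\ref{nil}), with $\ell$ arbitrary, modulo polynomial gauge transformations. Condition (\ref{nil}) can be tested by differentiation and multiplication, without knowing the bridge. An $SO(n)$ instanton of ADHM charge $k'$ has ${\cal S}=16\pi^2k'$, so (\ref{bound}) reads $k'\le64n^3\ell^2$. At fixed $n$, the isospin $\ell$ must therefore grow at least like $\sqrt{k'}$. We have not tried to optimize the constant.

\section{The polynomial $(0,4)$ sigma model}\label{s3}

We turn to the world-sheet theory. In the first two subsections the ADHM data live on $R^{4k}$ with arbitrary $k$.

\subsection{The ADHM coupling and its completion}

The model of \cite{GS1} has three kinds of analytic superfields: the coordinates $X^{+Y}$, constrained by $DX^+=0$; $n+4k'$ odd superfields $\Lambda$; and $2k'$ odd abelian gauge superfields $\Phi$ of charge $+1$. Here $D$ is the harmonic derivative of analytic superspace. Owing to the constraint, it acts on functions of $X^+$ and $u$ as in section \ref{s2}. The action is
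\begin{equation}\label{model}
S=S_X+S_\Phi+\int d^2x\,du\,d^2\theta^+\left(\frac12\Lambda^TD\Lambda+m\,\Phi^T\sigma^T\Lambda\right).
\end{equation}
About the kinetic terms $S_X$ and $S_\Phi$ we only need to know that they are quadratic, and that $S_\Phi$ is invariant under $\delta\Phi=D\omega$.

The $(n+4k')\times2k'$ matrix $\sigma$ is called $v^{+a}_{Y'}$ in \cite{GS1}. To describe it, regard the index pair $AY'$ as a vector index of $R^{4k'}$. Let $U^\pm$ be the $4k'\times2k'$ matrices $u^\pm\otimes1$, written in a real orthonormal basis. They obey
\begin{equation}\label{U}
U^{\pm T}U^\pm=0,\qquad U^{+T}U^-=\epsilon,\qquad DU^-=U^+,\qquad\tilde U^\pm=U^\pm J\;.
\end{equation}
Here $\epsilon^T=-\epsilon$, $\epsilon^2=-1$, and $J=\pm\epsilon$, with a sign that will not matter. The ADHM data are a real matrix $\Delta(X)$, of rank $4k'$ at every real $X$, such that
\begin{equation}\label{adhm}
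\sigma=\Delta U^+=u^{+A}\alpha_A+\beta_YX^{+Y},\qquad\sigma^T\sigma=0\;,
\end{equation}
with constant $\alpha,\beta$. In particular $D\sigma=0$ and $\tilde\sigma=\sigma J$. The gauge field is $A=v^Tdv$, where $v(X)$ is a real $(n+4k')\times n$ matrix with $v^T\Delta=0$ and $v^Tv=1$.

We shall prove the following. {\it For any ADHM data there exist polynomial matrices $\tau$, of charge $-1$ with $2k'$ columns, and $e$, of charge $0$ with $n$ columns, such that $\tilde\tau=\tau J$, $\tilde e=e$ and}
\begin{equation}\label{compl}
\sigma^T\tau=\epsilon,\qquad\tau^T\tau=0,\qquad e^T\sigma=e^T\tau=0,\qquad e^Te=1\;.
\end{equation}

Up to scale, every complex point $(u^+,X^+)$ with $u^+\ne0$ comes from a real $X$ and some $u\in SU(2)$. So $\sigma$ has full rank at all such points. By the Nullstellensatz its maximal minors generate the unit ideal of $\cP$, and there is a polynomial $\tau_0$ with $\sigma^T\tau_0=\epsilon$. This equation is preserved if we keep only the part of charge $-1$, and then replace $\tau_0$ by $\frac12(\tau_0+\tilde\tau_0J^{-1})$. After that $\tilde\tau_0=\tau_0J$, and
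\begin{equation}
\tau=\tau_0-\frac12\,\sigma\,\epsilon\,(\tau_0^T\tau_0)
\end{equation}
satisfies the reality condition and the first two equations in (\ref{compl}).

Next, $\ker\sigma^T/\mbox{im}\,\sigma$ is an algebraic orthogonal bundle of rank $n$ on $Z$, with a real structure. The matrix $v(0)$ is a real orthonormal frame of it along the line $X^+=0$. Since $Z$ is simply connected, the bundle of orthonormal frames has two components. The one containing $v(0)$ is a principal $SO(n,C)$-bundle preserved by conjugation. By Appendix A it has a real algebraic section over $\hat Z$. There $\ker\sigma^T$ is the direct sum of $\mbox{im}\,\sigma$ and $\ker\sigma^T\cap\ker\tau^T$. Representing the section in the second summand gives $e$.

Together, the three blocks form a square matrix, and (\ref{compl}) implies
\begin{equation}\label{unit}
1=ee^T+\sigma\epsilon\tau^T-\tau\epsilon\sigma^T\;.
\end{equation}

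\subsection{Separation of the massive superfields}

We change variables according to
\begin{equation}
\Lambda=e\,\Lambda^0+\sigma\,\Lambda^-+\tau\,\Lambda^+\;.
\end{equation}
By (\ref{unit}) the inverse substitution is polynomial too. For odd superfields $\int\Lambda_1^TD\Lambda_2$ is symmetric in $\Lambda_1,\Lambda_2$. Using this, (\ref{compl}) and $D\sigma=0$, the integrand in (\ref{model}) becomes
\begin{eqnarray}
{\cal L}&=&\frac12\Lambda^{0T}(D+V^{++})\Lambda^0+\Lambda^{+T}(\tau^TDe)\Lambda^0\nonumber\\
&&+\;\frac12\Lambda^{+T}(\tau^TD\tau)\Lambda^++(m\Phi-D\Lambda^-)^T\epsilon\,\Lambda^+\;,\label{exact}
\end{eqnarray}
where
\begin{equation}\label{V}
V^{++}=e^TDe\;.
\end{equation}
Equation (\ref{exact}) holds for every $m$ and on the whole target space. All its coefficients are polynomials.

In terms of $\Phi'=m\Phi-D\Lambda^-$, gauge invariance gives $S_\Phi[\Phi]=m^{-2}S_\Phi[\Phi']$. At $m=\infty$ the superfield $\Phi'$ is a Lagrange multiplier which sets $\Lambda^+=0$. In contrast to \cite{GS1}, we never need to invert $\tau^TD\tau$. What remains is
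\begin{equation}\label{IR}
S_\infty=S_X+\frac12\int d^2x\,du\,d^2\theta^+\;\Lambda^{0T}(D+V^{++})\Lambda^0\;.
\end{equation}
This is the coupling of chiral fermions to the self-dual field with prepotential $V^{++}$ \cite{GS1,GS2}.

We can check directly that this field is the ADHM one. By (\ref{unit}),
\begin{equation}\label{hv}
v=eh+\sigma c,\qquad h=e^Tv,\qquad c=\epsilon\tau^Tv\;.
\end{equation}
The matrix $h$ is real and smooth, and $v^Tv=1$ gives $h^Th=1$. We orient $v$ so that $\det h=1$. Multiplying $Dv=0$ by $e^T$ gives (\ref{heq}). Since $e$ and $\sigma$ are analytic, we also have $v^T\partial^+_Yv=h^T\partial^+_Yh$. So $h=e^Tv$ is a bridge for $A=v^Tdv$. It is finite because $e$ is polynomial and $v$ does not depend on $u$.

The action (\ref{IR}) refers to nothing but $V^{++}$. We may therefore insert in it the prepotential supplied by subsection \ref{crit}, in any real representation of $G$. Thus {\it every instanton on $R^4$, for every compact connected gauge group, is the background of a polynomial action with manifest off-shell $(0,4)$ supersymmetry and no massive superfields.}

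\subsection{Explicit prepotentials}

The matrix $\tau$ is not needed to compute $V^{++}$. Suppose that $e'$ is any analytic matrix with $\sigma^Te'=0$ and $e'^Te'=1$, possibly defined only on an open set. By (\ref{unit}), $e'=eg^{-1}+\sigma c'$, where $g=e'^Te$ is analytic and orthogonal. Since $\sigma^TDe=0$, the prepotential $e'^TDe'$ is the transform (\ref{gauge}) of (\ref{V}).

A family of such matrices is easy to write down. Choose a constant real orthogonal matrix $(e_0,K)$, where $e_0$ has $n$ columns and $K$ has $4k'$. Put
\begin{equation}\label{frame}
w=e_0^T\sigma,\qquad P=\sigma^TKU^-,\qquad e'=e_0-KU^-P^{-1}w^T\;.
\end{equation}
Wherever $P$ is invertible, $e'$ is real and satisfies $\sigma^Te'=0$, $e'^Te'=1$ and $e'^TKU^-=0$. By the last relation, only the derivative of the explicit factor $U^-$ contributes to $e'^TDe'$. Using (\ref{U}), we get
\begin{equation}\label{family}
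V^{++}=-\,w\,(P^T)^{-1}\epsilon\,P^{-1}w^T\;.
\end{equation}

Now take $k=1$ and the canonical form of the ADHM data (see \cite{GS1}),
\begin{equation}
\Delta=\begin{pmatrix}b\\ B+\hat X\end{pmatrix},\qquad\hat X=X\otimes1\;,
\end{equation}
where $b$ is $n\times4k'$ and $B$ is $4k'\times4k'$. Two choices of $K$ are instructive.

First let $K$ be the inclusion of the lower block. Then $w=bU^+\equiv b^+$ and $P=U^{+T}(B+\hat X)^TU^-$. The part of (\ref{adhm}) linear in $X^+$ makes $B$ antisymmetric in its two $Sp(k')$ indices, so $P^T=-P$. Hence
\begin{equation}\label{oleg}
V^{++}=b^+P^{-1}\epsilon\,P^{-1}b^{+T}\;.
\end{equation}
Up to index conventions this is Ogievetsky's formula, as quoted in \cite{GS1}. The gauge transformation asked for there is $g=e'^Te$. At fixed $u$, (\ref{oleg}) is a rational function of the single variable $u^-_YX^{+Y}$ and vanishes at infinity. That variable takes all complex values for real $X$. So (\ref{oleg}), unless it vanishes identically, has poles at real points. Our result shows that they can always be gauged away.

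Second, suppose that $n\ge8k'$ and that $b$ has rank $4k'$, which is an open condition. Put $M=(b^Tb)^{-1}$ and choose $\rho>0$ with $\rho^2M\le1$. There is room for a real $n\times4k'$ matrix $b_\perp$ with $b_\perp^Tb=0$ and $b_\perp^Tb_\perp=1$. Take
\begin{equation}
K=\begin{pmatrix}\rho\,bM+b_\perp(1-\rho^2M)^{1/2}\\ 0\end{pmatrix}.
\end{equation}
Then $K^TK=1$ and $K^T\Delta=\rho\cdot1$, so $P=\rho\epsilon$ is constant and
\begin{equation}\label{quad}
V^{++}=-\rho^{-2}\,w\,\epsilon\,w^T\;.
\end{equation}
Here $w$ is linear in $u^+,X^+$, and $w^Tw=\sigma^T(1-KK^T)\sigma=-\rho^2U^{+T}U^+=0$. Therefore $DV^{++}=0$ and $(V^{++})^2=0$, so (\ref{nil}) holds with $\ell=1$. For all these multi-instantons the action (\ref{IR}) is only quartic in the superfields. If $b^Tb=\rho^2\cdot1$, then $b_\perp$ is not needed and $n=4k'$ suffices. For $k'=1$ this is the known quadratic one-instanton prepotential \cite{GIOS}.

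In conclusion, the passage from the ADHM form of the sigma model to its twistor form is a global polynomial change of variables. On $R^4$, the prepotentials of finite action are those that can be gauged to satisfy (\ref{nil}). Outside the range of (\ref{quad}) our existence proof gives neither a closed formula for the polynomial nor an upper bound on $\ell$. It would be interesting to know whether the growth $\ell\sim\sqrt{k'}$ allowed by (\ref{bound}) is attained.

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

Here we prove the statement used in sections \ref{s2} and \ref{s3}. We assume the following:
\begin{itemize}
\item $G\subset SO(n)$ is compact and connected;
\item ${\cal E}$ is an algebraic principal $G^C$-bundle on the twistor space $Z$ of $R^{4k}$, with an algebraic real structure compatible with the conjugations of $Z$ and $G^C$;
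\item ${\cal E}$ has a real algebraic section over the line $X^+=0$.
\end{itemize}
Then {\it the pull-back of ${\cal E}$ to $\hat Z$ has a global real algebraic section.}

We regard $G$ as a connected reductive algebraic group over the real numbers. By Galois descent, ${\cal E}$ is a $G$-torsor over the real form of $Z$, and a real section is a trivialization of this torsor. We use two known theorems.
\begin{itemize}
\item[(I)] For a connected reductive group over a field of characteristic zero, every torsor on the affine line is pulled back from the field. This is due to Raghunathan and Ramanathan \cite{RR}. Their hypothesis of triviality over the separable closure is automatic in characteristic zero; see also \cite{CGP}.
\item[(II)] Let ${\cal R}$ be a regular ring containing a field. Let $G$ be a reductive group over ${\cal R}$ which is totally isotropic: each simple factor of its adjoint group contains, Zariski locally, a multiplicative group ${\bf G}_m$. Then every generically trivial $G$-torsor over ${\cal R}[t_1,\ldots,t_j]$ is pulled back from ${\cal R}$. This is Theorem 1.5 of \cite{Ces}. For an infinite field, the case we need, it is due to Stavrova \cite{Stavrova}.
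\end{itemize}

Statement (II) can fail without isotropy (see \cite{Ces}), and a compact group contains no ${\bf G}_m$ over the real numbers. The harmonics remove this difficulty. Let ${\cal R}$ be the ring of real polynomials of charge zero in $u^\pm$ alone. Its complexification is the coordinate ring of the smooth irreducible variety $SL(2,C)/C^*$, so ${\cal R}$ is a regular domain. Consider
\begin{equation}
\mu(t)^A{}_B=t\,u^{+A}u^-_B-t^{-1}u^{-A}u^+_B\;.
\end{equation}
The matrices $u^{+A}u^-_B$ and $-u^{-A}u^+_B$ are complementary projectors of rank one. Hence $\mu(t)\mu(t')=\mu(tt')$ and $\det\mu=1$. With $\tilde t=t$ we have $\widetilde{\mu^A{}_B}=-\mu_A{}^B$, which is the reality condition defining $SU(2)$. So $\mu$ embeds ${\bf G}_m$ in $SU(2)$ over ${\cal R}$.

Choose an $su(2)$ subalgebra in each simple ideal of the Lie algebra of $G$. The diagonal embedding integrates to a homomorphism $SU(2)\to G$, which is algebraic. Composing it with $\mu$ gives a ${\bf G}_m$ in each simple factor of the adjoint group. Thus $G$ is totally isotropic over ${\cal R}$.

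Let $W$ be the affine space over ${\cal R}$ whose coordinates are the $4k$ real components of $X$. The map $(u,X)\to(u^+,X^+)$ from $W$ to $Z$ respects conjugation, so ${\cal E}$ pulls back to a $G$-torsor ${\cal E}_W$. By the third assumption it is trivial at $X=0$.

Over the function field of $W$, pull ${\cal E}_W$ back along the line $t\to(u,tX)$. By (I) the result is independent of $t$. It is trivial at $t=0$, hence at $t=1$, which is the generic point of $W$. So ${\cal E}_W$ is generically trivial. By (II) it is the pull-back of its own restriction to $X=0$, and is therefore trivial.

A section of ${\cal E}_W$ may depend on $X^-$ as well as on $X^+$. We remove this dependence by using $X^{AY}=u^{+A}X^{-Y}-u^{-A}X^{+Y}$ and setting $X^-=0$. The resulting map
\begin{equation}
\hat Z\to W,\qquad X^{AY}=-u^{-A}X^{+Y}
\end{equation}
respects conjugation, and its composition with $W\to Z$ is the projection $\hat Z\to Z$. Pulling the section back along it proves the claim.

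\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

Here we prove (\ref{est}). We first write the action density as $i\partial\bar\partial$ of a nonnegative form, and then estimate this form. The first step is a double transgression of the kind introduced by Bott and Chern \cite{BC}. Related explicit formulas appear in \cite{PT}.

The fixed value of $u$ identifies $R^4$ with $C^2$. We use coordinates $z\propto X^+$, with $\omega=\frac i2\sum dz\wedge d\bar z$ and ${\rm vol}=\frac12\omega^2$. Self-duality says that
\begin{equation}\label{hym}
F^{0,2}=F^{2,0}=0,\qquad F\wedge\omega=0\;,
\end{equation}
and then $|F|^2{\rm vol}=\tr F\wedge F$. The columns $s_1,\ldots,s_n$ of $s$ are a holomorphic frame. Define the smooth functions
\begin{equation}
\phi_p=\log|s_1\wedge\ldots\wedge s_p|^2,\qquad\psi_p=\phi_p-\phi_{p-1},\qquad\phi_0=0\;.
\end{equation}
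Let $\kappa(r)$ be the maximum of all the $|\phi_p|$ on $|z|\le r$. The bounds on $s$ and $s^{-1}$ give, for $r\ge1$,
\begin{equation}\label{kappa}
\kappa(r)\le2nd\log r+{\rm const}\;.
\end{equation}

Apply the Gram--Schmidt process to the frame. In the resulting unitary gauge $A^{0,1}$ is upper triangular, so
\begin{equation}
A=a+\eta-\gamma,\qquad a={\rm diag}\Big(\frac12(\partial-\bar\partial)\psi_j\Big),\qquad\gamma=\eta^\dagger,
\end{equation}
with $\eta$ strictly upper triangular and of type $(0,1)$. Let $d_a=\partial_a+\bar\partial_a$ be the derivative covariant with respect to $a$. The first two conditions in (\ref{hym}) read
\begin{equation}\label{int}
\bar\partial_a\eta=-\eta^2,\qquad\partial_a\gamma=\gamma^2\;.
\end{equation}
The Chern--Simons formula gives $\tr F^2=\tr(da)^2+d\Omega$. Dropping the traces of strictly triangular matrices,
\begin{equation}
\Omega=-\tr(\eta\,d_a\gamma)-\tr(d_a\eta\,\gamma)-2\tr(\eta^2\gamma)+2\tr(\eta\gamma^2)
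=(\bar\partial-\partial)\tr(\eta\gamma)\;,
\end{equation}
where (\ref{int}) was used to eliminate the cubic terms. Introduce the nonnegative $(1,1)$-forms
\begin{equation}
\Theta=i\sum_{j<q}\bar\eta_{jq}\wedge\eta_{jq},\qquad
\Theta_p=i\sum_{j\le p<q}\bar\eta_{jq}\wedge\eta_{jq}\;.
\end{equation}
They satisfy $\Theta\le\sum_p\Theta_p$. Since $\tr(\eta\gamma)=i\Theta$ and $da_{jj}=-\partial\bar\partial\psi_j$, we arrive at
\begin{equation}\label{bc}
|F|^2{\rm vol}=i\partial\bar\partial\,\Xi,\qquad
\Xi=\sum_ji\,\partial\psi_j\wedge\bar\partial\psi_j+2\Theta\ \ge\ 0\;.
\end{equation}

The diagonal entries of the curvature are $F_{jj}=-\partial\bar\partial\psi_j-(\eta\gamma+\gamma\eta)_{jj}$. Summing them gives $i\sum_{j\le p}F_{jj}=-i\partial\bar\partial\phi_p+\Theta_p$. The last condition in (\ref{hym}) therefore implies
\begin{equation}\label{sub}
\Box\phi_p\,{\rm vol}=2\,\omega\wedge\Theta_p\ \ge\ 0\;,
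\end{equation}
where $\Box$ is the Euclidean Laplacian. We also have $\omega\wedge i\partial\psi\wedge\bar\partial\psi=\frac12|d\psi|^2{\rm vol}$ and $\sum_j|d\psi_j|^2\le4\sum_p|d\phi_p|^2$. Hence
\begin{equation}\label{trace}
\omega\wedge\Xi\le\sum_{p=1}^n\left(2|d\phi_p|^2+\Box\phi_p\right){\rm vol}\;.
\end{equation}

The right-hand side is controlled by $\kappa$. For a smooth function $f$ with mean value $\langle f\rangle_r$ on $|z|=r$, Green's formula is
\begin{equation}
\langle f\rangle_r-f(0)=\frac1{4\pi^2}\int_{|z|<r}\left(|z|^{-2}-r^{-2}\right)\Box f\;.
\end{equation}
We apply it to $f=\phi_p$ and to $f=(\phi_p+\kappa)^2$, with $\kappa=\kappa(r)$. The left-hand sides are at most $2\kappa$ and $4\kappa^2$. In the second case (\ref{sub}) gives $\Box f\ge2|d\phi_p|^2$ on the ball. For $|z|\le r/2$ the kernel is at least $\frac34|z|^{-2}$. Thus
\begin{equation}\label{green}
\int_{|z|<r/2}\frac{\Box\phi_p}{|z|^2}\le\frac{32\pi^2}{3}\,\kappa,\qquad
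\int_{|z|<r/2}\frac{|d\phi_p|^2}{|z|^2}\le\frac{32\pi^2}{3}\,\kappa^2\;.
\end{equation}

Finally we use a logarithmic cutoff. Put $t=\log|z|$. Let $\chi(t)$ be smooth and nonincreasing, equal to $1$ for $t\le T$ and to $0$ for $t\ge2T$, with $|\chi''|\le6/T^2$. We have $i\partial\bar\partial t\ge0$ and $0\le i\partial t\wedge\bar\partial t\le\omega/(2|z|^2)$, so
\begin{equation}\label{cut}
i\partial\bar\partial\chi=\chi'\,i\partial\bar\partial t+\chi''\,i\partial t\wedge\bar\partial t
\le\frac{3}{T^2}\,\frac{\omega}{|z|^2}\;.
\end{equation}
The wedge product of nonnegative $(1,1)$-forms on $C^2$ is nonnegative, so we may multiply (\ref{cut}) by $\Xi$. Integrate (\ref{bc}) against $\chi$ and use (\ref{trace}) and (\ref{green}) with $r=2e^{2T}$:
\begin{equation}
\int_{|z|<e^T}|F|^2\le\int i\partial\bar\partial\chi\wedge\Xi
\le\frac3{T^2}\int_{|z|<r/2}\frac{\omega\wedge\Xi}{|z|^2}
\le32\pi^2n\,\frac{2\kappa^2+\kappa}{T^2}\;.
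\end{equation}
By (\ref{kappa}), $\kappa\le4ndT+{\rm const}$. Letting $T\to\infty$ gives ${\cal S}\le1024\,\pi^2n^3d^2$.

\end{document}
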